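\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\tto}{\dashrightarrow}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\title[A topological approach to relative Prym varieties]{A topological approach to the relative Prym varieties of an Enriques surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $|C|$ be a linear system of genus $g\geq 2$ on a general Enriques surface, and let $P_H\to |C|$ be the relative Prym variety defined by the K3 cover. Arbarello, Sacc\`a and Ferretti showed that $P_H$ is birational to a hyperk\"ahler manifold of K3$^{[g-1]}$-type when $|C|$ is hyperelliptic, and has no symplectic resolution otherwise. We give a short proof which uses neither the deformation theory of sheaves nor any information on the singularities of $P_H$. The obstruction to a symplectic resolution is an explicit double cover of the family of smooth Prym varieties, defined near a reducible curve. We also give short proofs that every resolution of $P_H$ is simply connected and has $h^{2,0}=1$.
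\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A linear system $|C|$ of genus $g\geq 2$ on an Enriques surface $T$ comes with a family of \'etale double covers, cut out by the K3 cover $f:S\to T$. Their Prym varieties form a family $\cP\to U$ of $(g-1)$-dimensional abelian varieties over the locus $U\subset |C|\cong\PP^{g-1}$ of smooth curves. The total space $\cP$ is symplectic, and one would like to know whether it can be completed to a hyperk\"ahler manifold fibered over $|C|$. Building on work of Markushevich and Tikhomirov \cite{MT}, Arbarello, Sacc\`a and Ferretti \cite{ASF} studied the closure $P_H$ of $\cP$ in a moduli space of $H$-semistable sheaves on $S$. They found that hyperelliptic systems lead to manifolds of K3$^{[g-1]}$-type, while for the other systems $P_H$ has no symplectic resolution. The construction has since been extended to other anti-symplectic involutions in \cite{BCG}, where the normalizations of the varieties of \cite{ASF} are also shown to be irreducible symplectic. The four-dimensional case is the subject of \cite{KS}.

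The hard part of the theorem is the non-existence statement. Its proof in \cite{ASF} first locates a strictly semistable sheaf in $P_H$ for a special polarization, by describing the Prym varieties of reducible curves. It then computes the tangent cone from the Kuranishi map, and identifies the singularity with this cone by means of Grauert's theorem and the rigidity of Veronese cones. A discrepancy computation and Flenner's extension theorem exclude a symplectic resolution, and the other polarizations are reached by wall crossing.

Our purpose is to replace all of these steps by an argument about loops on Riemann surfaces. Take a reducible curve $e+\Gamma$ in $|C|$ and, on each of its two components, a loop that does not lift to $S$. Intersection with the sum $w$ of the two loops defines a double cover of $\cP$ near $e+\Gamma$. On any nearby \emph{irreducible} curve the two loops can be joined into one, and that loop does lift. It follows that, in any smooth compactification $X\to|C|$ of $\cP$, the double cover is unramified over the irreducible curves. Now suppose that $|C|$ is not hyperelliptic and that $X$ is symplectic. Then the rest of $X$ has codimension at least two, so the cover is unramified everywhere. But a torsion section of $\cP$ gives a disc in $X$ along which it ramifies. The polarization never enters, and we need not know which singularities the curves of $|C|$ have.

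The other statements are also proved by working with $\cP$ alone. In the hyperelliptic case we keep the symplectic involution of $S$ found in \cite{ASF}, and conclude by Jacobi inversion. For the fundamental group we observe that Abel--Prym curves are images of curves on the simply connected surface $S$ under rational maps defined on $S$; this takes the place of Leibman's theorem and of Picard--Lefschetz theory.

Altogether we obtain the following two statements. They contain Theorems 1.1 and 1.2 of \cite{ASF}, in which $T$ is general, $C$ is primitive and, for the computation of $h^{2,0}$ in the non-hyperelliptic case, $g$ is odd.

\begin{theorem}\label{main}
Let $T$ be an Enriques surface whose K3 cover $S$ contains no smooth rational curve, for instance a general one. Let $C\subset T$ be an irreducible curve of genus $g\geq2$, and let $H$ be any polarization on $S$.

i) If $|C|$ is hyperelliptic, then $P_H$ is birational to the Hilbert scheme of $g-1$ points on a K3 surface.

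ii) If $|C|$ is not hyperelliptic, then $P_H$ has no symplectic resolution.
\end{theorem}

\begin{theorem}\label{main_top}
Under the same hypotheses, every resolution of $P_H$ is simply connected and has $h^{2,0}=1$.
\end{theorem}

\subsection*{Acknowledgments}
Three ideas come from \cite{ASF}: to look at a curve with two components, to use the involution $k$ of Section \ref{hyp}, and, following \cite{MT}, to dominate $\cP$ by $(g-1)$-tuples of points of $S$ (see also \cite{BCG}). We claim no novelty for the statement of Theorem \ref{main_top} in even genus. When they are nodal, the reducible double covers we use are those of Friedman and Smith \cite{FS}. Proposition \ref{equidim} is a case of Matsushita's equidimensionality theorem \cite{Mat}, which here has a direct proof. Our use of arcs and torsion sections is modelled on Grothendieck's description of the component group of a N\'eron model \cite{SGA}. Topological obstructions to smooth flat compactifications, with rational coefficients, were introduced by Brosnan \cite{Bro}. Fu, Wang and Zheng \cite[\S7]{FWZ} use integral vanishing cycles to exclude certain Lagrangian fibrations whose fibers are isogenous to Prym varieties of double planes.

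\section{Notation}\label{notation}

We work over $\C$. We write $\iota$ for the covering involution of $f:S\to T$ and $\omega$ for a non-zero holomorphic two-form on $S$, so that $\iota^*\omega=-\omega$. In \cite{ASF} the surface $T$ is called general if $\NS(S)=f^*\NS(T)$. All self-intersection numbers on $S$ are then divisible by $4$, so $S$ contains no smooth rational curve. The latter condition is our standing assumption. It implies that $T$ contains no smooth rational curve either.

A \emph{half-fiber} is a curve $e\subset T$ such that $|2e|$ is an elliptic pencil. Let $\phi(C)$ be the minimum of $C\cdot e$ over all half-fibers. We use the following classical facts, for which we refer to \cite{CD}.

\begin{enumerate}
\item[(E1)] A non-zero effective divisor $A$ on $T$ is nef. If $A^2>0$, then $A$ is ample, $\dim|A|=A^2/2$, and the general member of $|A|$ is smooth and irreducible. If $A^2=0$, then $A$ is numerically equivalent to $me$ for a half-fiber $e$ and an integer $m\geq1$, and $\dim|A|\leq\lfloor m/2\rfloor$.
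\item[(E2)] The preimage of a half-fiber is a fiber of an elliptic pencil on $S$.
\item[(E3)] $\phi(C)^2\leq C^2$ \cite[Corollary 2.7.1]{CD}.
\item[(E4)] The system $|C|$ is hyperelliptic if and only if it has base points, if and only if $\phi(C)=1$ \cite[Theorem 4.4.1, Proposition 4.5.1]{CD}.
\end{enumerate}
Two consequences of these facts are derived in the Appendix. We set
\[
n=g-1,\qquad B=|C|\cong\PP^n,\qquad D=f^{-1}(C).
\]
For $b\in B$ we denote by $C_b$ the corresponding curve, and we put $D_b=f^{-1}(C_b)$. Let $U\subset B$ be the open set where $C_b$ is smooth, and $Z\subset B$ the closed set where $C_b$ is not integral. For $t\in U$ the curve $D_t$ is smooth and connected, of genus $2n+1$. Homology has integer coefficients unless otherwise indicated. The symbol $\Delta$ denotes a small disc, and $\Delta^*$ the disc without its center.

\section{The relative Prym variety}

\subsection{Smooth models}
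For $t\in U$ the Prym variety $P_t=(1-\iota)J(D_t)$ is the identity component of the fixed locus of $-\iota$ on the Jacobian $J(D_t)$. It has dimension $n$, and its lattice is
\begin{equation}\label{lattice}
\Lambda_t=H_1(P_t)=\{\lambda\in H_1(D_t)\ |\ \iota\lambda=-\lambda\}=(1-\iota)H_1(D_t).
\end{equation}
The last equality holds because $H_1(D_t)$ has a basis consisting of two invariant cycles and $2n$ pairs of cycles exchanged by $\iota$ \cite[\S12.4]{BL}. The varieties $P_t$ form an abelian scheme $\cP\to U$.

Let $M_{v,H}$ be the moduli space of $H$-semistable sheaves on $S$ with Mukai vector $v=(0,[D],2-2g)$. It is projective, and the fiber of its support morphism over $D_t$ is $J(D_t)$. In \cite{ASF} the relative Prym variety $P_H$ is obtained from the fixed locus of the birational involution $-\iota^*$ of $M_{v,H}$, by taking the closure of the component through the zero section over $U$. In other words, $P_H$ is the closure of $\cP$ in $M_{v,H}$. All we shall use is that $P_H$ is a projective variety over $B$ whose restriction to $U$ is $\cP$.

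\begin{defin}
A smooth model is a smooth complete variety $X$ with a morphism $\pi:X\to B$ whose restriction over $U$ is $\cP\to U$.
\end{defin}

Smooth models exist by Hironaka's theorem. Moreover, \emph{a symplectic resolution $r:X\to P_H$ is a smooth model}. Indeed, let $\sigma$ be the symplectic form. The inverse of $r$ is defined on $\cP$ outside codimension two, so over $\cP$ the form $\sigma^n$ is the pull-back of a holomorphic form. Since $\sigma^n$ has no zeros, $r$ is \'etale over $\cP$, and hence an isomorphism there.

\subsection{A parametrization by points of $S$}
Let $\D^n\to U$ be the family with fibers $D_t^n$. Since $2(x-\iota x)=(1-\iota)(x-\iota x)$, there is a morphism
\begin{equation}\label{alpha}
\alpha:\D^n\longrightarrow\cP,\qquad (x_1,\dots,x_n)\longmapsto \Big[2\sum_{i=1}^n(x_i-\iota x_i)\Big].
\end{equation}
Its graph is a closed subvariety of $S^n\times\cP$. Given a smooth model $X$, let $Y$ be a resolution of the closure of this graph in $S^n\times X$, with projections
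\[
x_1,\dots,x_n:Y\to S,\qquad a:Y\to X.
\]
By construction $x_i(y)\in D_{\pi a(y)}$ for all $y\in Y$, and $a(y)$ is given by \eqref{alpha} whenever it lies in $\cP$.

\begin{lem}\label{Y}
The morphism $(x_1,\dots,x_n):Y\to S^n$ is birational, and $a:Y\to X$ is surjective and generically finite.
\end{lem}

\begin{proof}
A general $n$-tuple of points of $S$ lies on exactly one curve $D_b$. This curve is smooth, because the tuples on singular curves depend on at most $2n-1$ parameters. This proves the first assertion.

For $t\in U$ let $W\subset P_t$ be the image of $x\mapsto 2(x-\iota x)$, and let $W_j$ be its $j$-fold sum, which is closed and irreducible. If $\dim W_{j+1}=\dim W_j$, then $W_j$ is stable under translation by $W-W$. This set generates $2(1-\iota)J(D_t)=P_t$, so $W_j=P_t$. Therefore $W_n=P_t$, and $a$ is a surjection between varieties of dimension $2n$.
\end{proof}

The next proposition is the only further use we make of a symplectic form.

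\begin{prop}\label{equidim}
If a smooth model $X$ has a holomorphic symplectic form $\sigma$, then all fibers of $\pi$ have dimension at most $n$.
\end{prop}

\begin{proof}
Since $Y$ is birational to $S^n$ and $h^{1,0}(S)=0$, the form $a^*\sigma$ is a linear combination of the forms $x_i^*\omega$. Let $F$ be an irreducible component of $\pi^{-1}(b)$, and let $F'\subset Y$ be an irreducible subvariety mapping onto $F$. Each $x_i$ maps $F'$ into the curve $D_b$, so $a^*\sigma$ restricts to zero on the smooth locus of $F'$. By generic smoothness the general tangent space of $F$ is isotropic for $\sigma$. Hence $\dim F\leq n$.
\end{proof}

\section{Loops and periods}\label{periods}

The lattices $\Lambda_t$ form a local system $\Lambda$ on $U$, and topologically $\cP=(\Lambda\otimes\R)/\Lambda$. Thus a loop $u:[0,1]\to\cP$ starting in $P_t$ lifts to a path $\wt u$ in $\Lambda\otimes\R$. We call
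\[
\wt u(1)-\wt u(0)\in\Lambda_t
\]
a \emph{period} of $u$. Let $V\subset B$ be open in the classical topology, and let $\cP_V$ be the part of $\cP$ over $V\cap U$. By a \emph{character on $V$} with values in an abelian group $K$ we mean a locally constant family of homomorphisms $\chi:\Lambda_t\to K$, for $t\in V\cap U$. Two lifts of a loop in $\cP_V$ differ by a path in $\Lambda$, along which $\chi$ is constant. Evaluating $\chi$ on periods therefore gives a well defined homomorphism
\[
\wh\chi:H_1(\cP_V)\longrightarrow K.
\]
This construction commutes with shrinking $V$ and with reducing the coefficients modulo $2$.

Characters can be produced as follows. The families $\{C_b\}$ and $\{D_b\}$ are topologically trivial near any compact subset of the smooth locus of a fiber. So a $1$-cycle $\zeta$ in the smooth locus of $C_b$, or of $D_b$, moves to a continuous family of cycles $\zeta_t$ in the smooth loci of the nearby curves. Homologies inside the smooth locus and intersection numbers are preserved. For $\zeta$ in the smooth locus of $D_b$ we get an integral character on a neighborhood of $b$,
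\[
\chi_\zeta(\lambda)=\lambda\cdot\zeta_t,\qquad\lambda\in\Lambda_t.
\]

\begin{lem}\label{arc}
Let $X$ be a smooth model and let $u:\Delta\to X$ be holomorphic, with $u(\Delta^*)\subset\cP$. Set $b=\pi u(0)$, and let $\zeta$ be a $1$-cycle in the smooth locus of $D_b$. Then $\wh\chi_\zeta$ vanishes on the image under $u$ of a small circle around $0$.
\end{lem}

\begin{proof}
Replacing $u(z)$ by $u(z^m)$ multiplies the integer in question by $m$. Since $a:Y\to X$ is proper and surjective, we may therefore assume that $u$ lifts to $Y$. Writing $t(z)=\pi u(z)$, we obtain arcs $x_i:\Delta\to S$ such that
\[
x_i(z)\in D_{t(z)},\qquad u(z)=\Big[2\sum (x_i(z)-\iota x_i(z))\Big]\quad\text{for }z\neq0.
\]
Move $\zeta$ off the finitely many points $x_i(0)$, $\iota x_i(0)$. Then $\zeta_{t(z)}$ avoids the points $x_i(z)$, $\iota x_i(z)$ for all small $z$.

Now let $z=\varepsilon\exp(2\pi\sqrt{-1}\,\theta)$, with $0\leq\theta\leq1$. Choose paths $c_i(\theta)$ on $D_{t(z)}$ from $\iota x_i(z)$ to $x_i(z)$, depending continuously on $\theta$. The chain
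\[
c(\theta)=\sum\big(c_i(\theta)-\iota c_i(\theta)\big)
\]
is anti-invariant, and its boundary is $2\sum(x_i(z)-\iota x_i(z))$. By the definition of the Abel--Jacobi map, integration along $c(\theta)$ lifts our loop to $\Lambda\otimes\R$. Hence the cycle $c(1)-c(0)$ is a period. The boundary of $c(\theta)$ never meets $\zeta_{t(z)}$, so the intersection number $c(\theta)\cdot\zeta_{t(z)}$ is independent of $\theta$. Thus $(c(1)-c(0))\cdot\zeta_{t(\varepsilon)}=0$.
\end{proof}

\section{The non-hyperelliptic case}\label{nonhyp}

The following statement implies part ii) of Theorem \ref{main}, for all polarizations at once.

\begin{theorem}\label{nores}
If $|C|$ is not hyperelliptic, then no smooth model has a holomorphic symplectic form.
\end{theorem}

\subsection{A character of order two}
By Lemma \ref{reducible} there is a point $o\in B$ with
\[
C_o=e+\Gamma,\qquad D_o=E+G,
\]
where $e$ is a half-fiber, $e\cdot\Gamma>0$, and the curves $e$, $\Gamma$, $E=f^{-1}(e)$, $G=f^{-1}(\Gamma)$ are smooth and connected. The two components need not meet transversally.

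The subgroup $f_*H_1(E)$ has index two in $H_1(e)\cong\Z^2$. So we can choose loops $w_1$ in $e\smallsetminus\Gamma$ and $\gamma$ in $E\smallsetminus G$ such that $w_1$ and $f_*\gamma$ form a basis of $H_1(e)$. Then $w_1$ does not lift to a loop in $S$, and $f_*\gamma\cdot w_1=\pm1$. Since $G$ is connected, there is also a loop $w_2$ in $\Gamma\smallsetminus e$ which does not lift to a loop in $S$. The cycle
\[
w=w_1+w_2
\]
is then zero in $H_1(T)=\Z/2$. Fix a ball $V\subset B$ around $o$ over which $w$ and $\gamma$ move to cycles $w_b$ and $\gamma_b$, as in Section \ref{periods}.

\begin{lem}\label{character}
The formula
\begin{equation}\label{chi}
\chi(\xi-\iota\xi)=f_*\xi\cdot w_t \pmod 2,\qquad \xi\in H_1(D_t),
\end{equation}
defines a character on $V$ with values in $\Z/2$. Near any point $b\in V\smallsetminus Z$ it is the reduction modulo $2$ of $\chi_\zeta$, for a loop $\zeta$ in the smooth locus of $D_b$.
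\end{lem}

\begin{proof}
For $b\in V\smallsetminus Z$ the smooth locus of $C_b$ is connected, so $w_b$ is homologous there to a single loop. Being zero in $H_1(T)$, this loop lifts to a loop $\zeta$ in $D_b$. For $t\in U$ near $b$ and $\xi\in H_1(D_t)$, the projection formula gives
\[
(\xi-\iota\xi)\cdot\zeta_t\equiv(\xi+\iota\xi)\cdot\zeta_t=f_*\xi\cdot f_*\zeta_t=f_*\xi\cdot w_t\pmod 2.
\]
This applies in particular to all $b\in V\cap U$. Together with \eqref{lattice}, it shows that \eqref{chi} is well defined and locally constant, and it proves the second assertion.
\end{proof}

\subsection{A torsion section}

\begin{lem}\label{section}
Let $X$ be a smooth model. There are a disc $\Delta\subset V$ centered at $o$, with $\Delta^*\subset U$, and a holomorphic section $s:\Delta\to X$, such that $\wh\chi$ takes the value $1$ on the image under $s$ of a circle around $o$.
\end{lem}

\begin{proof}
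By (E4) there is a smooth member of $|C|$ which avoids $e\cap\Gamma$. Let $L\subset B$ be the line joining it to $o$, and let $\Delta\subset L$ be a small disc around $o$. The total space $N$ of the family $\{D_t\}_{t\in\Delta}$ is smooth, since no singular point of $D_o$ is a base point of the pencil. Put $N^*=N\smallsetminus D_o$, fix $t\in\Delta^*$, and let $M$ be the monodromy operator on $H_1(D_t)$. Set
\[
\lambda=\gamma_t-\iota\gamma_t\in\Lambda_t .
\]
By \eqref{chi} we have $\chi(\lambda)=f_*\gamma\cdot w_1=1$ in $\Z/2$. We claim that
\begin{equation}\label{claim}
\lambda\in(M-1)H_1(D_t,\Q).
\end{equation}

The involution $\iota$ has no fixed points on the elliptic curve $E$, so it is a translation, and $\gamma-\iota\gamma$ is zero in $H_1(E)$. Hence $\lambda$ is zero in $H_1(N)$. The claim is now a case of the local invariant cycle theorem, which we check directly. The kernel of $H_1(N^*,\Q)\to H_1(N,\Q)$ is the cokernel of
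\[
H_2(N,\Q)\longrightarrow H_2(N,N^*;\Q)\cong H^2(D_o,\Q)=\Q^2,\qquad\beta\longmapsto(\beta\cdot E,\ \beta\cdot G).
\]
It has dimension at most one, because $E\cdot G\neq0$. It contains a small loop around $E$, which winds once around $\Delta^*$. This kernel therefore injects into $H_1(\Delta^*,\Q)$. Since $\lambda$ lies in a fiber, it follows that $\lambda$ is zero in $H_1(N^*,\Q)$. The Wang sequence of $N^*\to\Delta^*$ now gives \eqref{claim}.

Write $\lambda=(M-1)\xi$. As $M$ commutes with $\iota$, we may replace $\xi$ by $(\xi-\iota\xi)/2$ and assume that $\xi\in\Lambda_t\otimes\Q$. Since $(M-1)\xi\in\Lambda_t$, parallel transport of $\xi$ defines a single-valued section $s$ of $\cP$ over $\Delta^*$, of some finite order $m$. Its restriction to a circle has period $\lambda$. Finally, $s$ is a branch of the algebraic curve of $m$-torsion points of $\cP$ over $L\cap U$. The closure of this curve in $X$ is finite over $L$, so $s$ extends holomorphically over $o$.
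\end{proof}

\begin{proof}[Proof of Theorem \ref{nores}]
Suppose that a smooth model $X$ is symplectic, and put $X_V=\pi^{-1}(V)$. By Lemma \ref{codim} we have $\dim Z\leq n-2$. By Proposition \ref{equidim}, $\pi^{-1}(Z)$ has codimension at least two in $X$.

Since $X_V$ is a complex manifold, the map $H_1(\cP_V)\to H_1(X_V)$ is onto. Its kernel is generated by the boundaries of small discs transversal to the divisorial components of $X_V\smallsetminus\cP_V$ at general points. We can take the centers of these discs outside $\pi^{-1}(Z)$. Lemmas \ref{character} and \ref{arc} then show that $\wh\chi$ vanishes on their boundaries. Thus $\wh\chi$ factors through $H_1(X_V)$. This contradicts Lemma \ref{section}, where $\wh\chi$ is non-zero on a loop that bounds a disc in $X_V$.
\end{proof}

\section{The hyperelliptic case}\label{hyp}

We now prove part i) of Theorem \ref{main}. We use Nikulin's result \cite{Nik} that a symplectic involution of a K3 surface has finitely many fixed points, and that the minimal resolution of the quotient is a K3 surface.

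\begin{theorem}
If $|C|$ is hyperelliptic, there is a symplectic involution $k$ of $S$ such that $\cP$ is birational to $\wh S^{[n]}$, where $\wh S$ is the minimal resolution of $S/k$.
\end{theorem}

\begin{proof}
By (E4) and (E2) there is an elliptic pencil $|E|$ on $S$ with $D\cdot E=2$. On each smooth fiber $E$ define an involution $\ell$ by $x+\ell(x)\sim D|_E$. This gives a birational, hence biregular, involution of the K3 surface $S$. It acts trivially on the base of the pencil and by $-1$ on the one-forms of the fibers, so $\ell^*\omega=-\omega$. It commutes with $\iota$, because $\iota$ preserves $|E|$ and $|D|$. Thus $k=\iota\ell$ satisfies $k^2=1$ and $k^*\omega=\omega$.

For $t\in U$, the involution $\ell$ exchanges the sheets of the double cover $D_t\to\PP^1$ given by $|E|$. So it acts as $-1$ on $J(D_t)$, and $P_t=(1+k)J(D_t)$. In particular $k$ is not the identity on $D_t$. If $\rho:D_t\to\ov D_t=D_t/k$ is the quotient map, then $1+k=\rho^*\rho_*$, whence
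\[
P_t=\rho^*J(\ov D_t).
\]
It follows that $\ov D_t$ has genus $n$, and by Riemann--Hurwitz $\rho$ has four ramification points. This has two consequences. First, $\rho^*$ is injective \cite[Proposition 11.4.3]{BL}, so it identifies $J(\ov D_t)$ with $P_t$. Second, every $D_t$ contains one of the finitely many fixed points of $k$. As $U$ is irreducible, one such point $p$ lies on all the curves $D_t$.

A general $n$-tuple of points of $S/k$ lies on exactly one curve $\ov D_t$. Hence $\Sym^n(S/k)$, and with it $\wh S^{[n]}$, is birational to the family over $U$ with fibers $\Sym^n\ov D_t$. This family maps to $\cP$ by
\[
y_1+\dots+y_n\longmapsto\rho^*\big[y_1+\dots+y_n-n\rho(p)\big].
\]
By Jacobi inversion the map is birational on each fiber, and so it is birational.
\end{proof}

\section{The fundamental group}

The fundamental group and $h^{2,0}$ are birational invariants of smooth complete varieties. It is therefore enough to prove Theorem \ref{main_top} for a smooth model $X$.

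\begin{theorem}
A smooth model $X$ is simply connected.
\end{theorem}

\begin{proof}
Let $\psi:W\tto X$ be a rational map from a smooth simply connected variety. It is defined outside codimension two, so its domain is simply connected. Hence $\psi$ sends every loop in its domain to a contractible loop.

The group $\pi_1(\cP)$ surjects onto $\pi_1(X)$. It is generated by loops in the zero section and loops in one fiber $P_t$. The former are contractible in $X$, since the zero section is a rational map $\PP^n\tto X$. For the latter, choose a line in $B$ through $t$, and a base point $x_0\in S$ of the corresponding pencil. Let $D_{b(x)}$ be the member of the pencil through $x$, and consider
\[
\psi:S\tto X,\qquad x\longmapsto(1-\iota)[x-x_0]\in P_{b(x)}.
\]
This map is defined along $D_t$ away from the base points. There it agrees with the Abel--Prym map $D_t\to P_t$, which induces $1-\iota$ on first homology. By \eqref{lattice}, every class in $\pi_1(P_t)=\Lambda_t$ is thus the image of a loop in the domain of $\psi$. As $S$ is simply connected, it is trivial in $X$.
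\end{proof}

\section{Computation of $h^{2,0}$}

We use Mumford's theorem on zero-cycles \cite{Mum} in the following form (see \cite[Chapter 10]{Voi}). Let $\varphi_j:R\to S$ be morphisms from a smooth variety and let $m_j$ be integers. If $\sum m_j\varphi_j(r)$ is rationally equivalent to zero for every $r\in R$, then $\sum m_j\varphi_j^*\omega=0$.

\begin{theorem}
A smooth model $X$ has $h^{2,0}(X)=1$.
\end{theorem}

\begin{proof}
By Lemma \ref{Y}, formula \eqref{alpha} gives a dominant rational map $S^n\tto X$, and this map is symmetric in the $x_i$. So $a^*$ embeds $H^0(X,\Omega^2_X)$ in the space of symmetric two-forms on $S^n$, which is spanned by $\omega_n=\sum x_i^*\omega$. Thus $h^{2,0}(X)\leq1$.

Choose a dense open set $X'\subset\cP$ over which $a$ is finite and \'etale, and put $Y'=a^{-1}(X')$. For $(y,y')\in Y'\times_{X'}Y'$, the cycles $2\sum(x_i-\iota x_i)$ attached to $y$ and to $y'$ are linearly equivalent on a curve $D_t$, hence rationally equivalent on $S$. Since $\iota^*\omega=-\omega$, Mumford's theorem says that the two pull-backs of $4\omega_n$ to $Y'\times_{X'}Y'$ agree. So $\omega_n$ descends to a non-zero form on $X'$. This form is the trace of $\omega_n$ divided by $\deg a$, and the trace of a holomorphic form under $a$ is holomorphic on all of $X$.
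\end{proof}

\section{Further remarks}

1) Suppose that $e$ and $\Gamma$ meet transversally in $\nu$ points, and take for $\gamma$ a closed geodesic of the flat torus $E$. Then $\gamma$ and $\iota\gamma$ cut $E$ into two annuli, each containing $\nu$ nodes of $D_o$. If $\delta_1,\dots,\delta_\nu$ are the suitably oriented vanishing cycles of the nodes in one annulus, then
\[
\lambda=\sum\delta_i=\frac12\sum(\delta_i-\iota\delta_i).
\]
The character $\chi$ kills each $\delta_i-\iota\delta_i$ but not $\lambda$. It records the fact that the vanishing cycles of the Prym family do not span a saturated sublattice.

2) Our method says nothing about the local structure of $P_H$. The transversal singularities $\C^{2\nu}/\pm1$ found in \cite[\S5]{ASF}, and the explicit symplectic resolutions constructed in \cite[\S6]{ASF} in the hyperelliptic case, are further results of that paper which we neither use nor recover.

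\appendix
\section{Reducible curves on Enriques surfaces}

We keep the assumptions of Section \ref{notation} and suppose that $|C|$ is not hyperelliptic. By (E4), this means that $C\cdot e\geq2$ for every half-fiber $e$.

\begin{lem}\label{reducible}
The system $|C|$ has a member $e+\Gamma$, with $e$ a half-fiber and $e\cdot\Gamma>0$, such that $e$, $\Gamma$ and their preimages in $S$ are smooth and connected.
\end{lem}

\begin{proof}
Every half-fiber is smooth and has connected preimage. Indeed, by (E2) its preimage is a fiber of an elliptic pencil, and this fiber is irreducible because $S$ has no smooth rational curves. So the half-fiber is an integral curve of arithmetic genus one. If it were singular it would be rational, and its preimage would split.

Choose $e$ with $C\cdot e=\phi(C)=\nu\geq2$. By (E3),
\[
(C-e)^2=C^2-2\nu\geq\nu(\nu-2)\geq0,\qquad (C-e)\cdot e=\nu>0,
\]
so $|C-e|$ is non-empty by Riemann--Roch. If $(C-e)^2>0$, let $\Gamma$ be a smooth member; its preimage is ample, hence connected. If $(C-e)^2=0$, then $\nu=2$, $C^2=4$ and $C\cdot(C-e)=2$. By (E1), $C-e$ is numerically $m$ times a half-fiber, and $\phi(C)=2$ forces $m=1$. The two divisor classes in this numerical class are those of the two half-fibers of a pencil, so we can take $\Gamma$ to be one of them.
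\end{proof}

The second lemma is a dimension count, as in the Appendix of \cite{ASF}.

\begin{lem}\label{codim}
The locus $Z\subset|C|$ of non-integral curves has codimension at least two.
\end{lem}

\begin{proof}
The set $Z$ is the union of the images of countably many products $|A_1|\times|A_2|$, where the $A_i$ are non-zero effective divisors with $A_1+A_2\sim C$. Let $\epsilon\geq0$ be the larger of the two integers $\dim|A_i|-A_i^2/2$. Then
\[
\dim|C|-\dim|A_1|-\dim|A_2|\geq A_1\cdot A_2-2\epsilon.
\]
If both $A_i^2$ are positive, then $\epsilon=0$, and $A_1\cdot A_2\geq2$ by the Hodge index theorem. If $A_i$ is numerically $m$ times a half-fiber, then $A_1\cdot A_2=A_i\cdot C\geq 2m$, while $\dim|A_i|\leq m/2$. In all cases $A_1\cdot A_2\geq\max(2,4\epsilon)$, and therefore $A_1\cdot A_2-2\epsilon\geq2$.
\end{proof}

\end{document}
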